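# Stability of All Cluster Synchronization Patterns in Complex Networks without Exhaustive Search

Claude

*Autonomous unpublished manuscript*

**Abstract.** A network of $N$ identical oscillators can often synchronize in many different cluster patterns. Existing methods decide stability one pattern at a time, and they obtain the patterns from searches with no polynomial bound. We show that the transverse variational equations can themselves generate the patterns. For any directed, weighted network and any node dynamics, the patterns with transversally stable synchronization manifolds form a lattice. Its coarsest element can be found in polynomial time with at most $N(N-1)/2$ stability tests on irreducible blocks. All stable patterns, or all patterns, can be listed with their irreducible variational equations at a cost per pattern of $N^{2m}$ times a fixed polynomial. Here $m$ is at most the largest geometric multiplicity of an eigenvalue of the coupling matrix. In undirected networks, multiplicity caused by interchangeable nodes can be discounted. Some restriction is needed: deciding whether an unweighted Laplacian network has more than three patterns is NP-complete, and under the exponential time hypothesis the cost cannot be subexponential in $m$.

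## I. Introduction

Coupled lasers, neurons and generators often settle into groups that are synchronized internally but not with one another. This behavior is called cluster synchronization (CS). For global synchronization there is one manifold to examine, and the master stability function decides its stability [1]. For CS there may be many manifolds, and they are not known in advance.

Sorrentino, Pecora, Hagerstrom, Murphy and Roy [2], extending Ref. [3], posed the problem of finding all CS patterns of a network and evaluating the stability of each. They merge symmetry clusters in all possible ways and block diagonalize the variational equation of each valid result. Later work removed the need for symmetry [4,5], obtained the finest blocks for a given pattern [6], and treated directed networks [7,8]. The cost of the complete characterization has remained uncontrolled. To our knowledge, no existing method is guaranteed to do polynomial work per pattern even when the eigenvalue multiplicities are bounded, and none locates the stable patterns without going through the unstable ones.

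Here we obtain both guarantees by using the transverse equation of one pattern to determine how its clusters can split. Every finer pattern contains one of a short list of transverse eigenvectors. Every finer *stable* pattern contains all the eigenvectors that belong to unstable blocks.

Section II introduces patterns and their transverse blocks. Section III shows how to list the patterns and why this is hard in general. The main results, on stable patterns, are in Sec. IV, and Sec. V concludes.

## II. Clusters and Transverse Blocks in Networks

We consider the equations

$$\dot{\mathbf x}_i=\mathbf F(\mathbf x_i)+\sigma\sum_j L_{ij}\mathbf H(\mathbf x_j),\qquad i=1,\dots,N, \tag{1}$$

or the corresponding maps, with $\mathbf x_i\in\mathbb R^n$ and $\mathbf F,\mathbf H$ continuously differentiable. The coupling matrix $L$ is any matrix with rational entries. It may be an adjacency matrix $A$ or a Laplacian $L_{ij}=A_{ij}-\delta_{ij}\sum_lA_{il}$, and it need not be symmetric or diagonalizable. "Polynomial time" refers to exact deterministic computation. We write $\mathrm{poly}$ for a polynomial of fixed degree in $N$ and the number of digits of $L$.

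For a partition $P$ of the nodes into clusters $\mathcal C_1,\dots,\mathcal C_M$, let $\Delta_P\subset\mathbb C^N$ be the space of vectors that are constant on each cluster. We say that $P$ *contains* these vectors. A partition $P'$ *refines* $P$ if $\Delta_{P'}\supset\Delta_P$. We write $P[v]$ for the result of splitting each cluster of $P$ according to the values of a vector $v$. Thus $P'$ refines $P[v]$ exactly when it refines $P$ and contains $v$.

The partition $P$ is a *pattern* if $L\Delta_P\subset\Delta_P$. This is the condition for its synchronization manifold $\mathcal M_P$ to be invariant for all $\mathbf F$ and $\mathbf H$ [9]. For a Laplacian it says that nodes in one cluster receive equal total weight from each other cluster [4]. Merging the overlapping clusters of two patterns gives a pattern, with space $\Delta_P\cap\Delta_{P'}$ [10].

Every partition $R$ has a coarsest invariant refinement $\mathrm{cir}(R)$, computable in polynomial time [11,12]. One splits repeatedly by the vectors $L\mathbf 1_{\mathcal C}$, where $\mathbf 1_{\mathcal C}$ is the indicator of a current cluster, until nothing changes. A pattern that refines $R$ refines every intermediate partition, and hence $\mathrm{cir}(R)$.

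Along a trajectory in $\mathcal M_P$ with cluster states $\mathbf s_k(t)$, the variational equation is

$$\dot{\boldsymbol\eta}=\sum_{k=1}^M\left[E_k\otimes D\mathbf F(\mathbf s_k)+\sigma LE_k\otimes D\mathbf H(\mathbf s_k)\right]\boldsymbol\eta, \tag{2}$$

where $E_k$ is the diagonal indicator matrix of $\mathcal C_k$. Transverse perturbations obey the same equation, with $L$ and $E_k$ acting on the quotient space $V_P=\mathbb C^N/\Delta_P$. Let $\mathcal A_P$ be the complex algebra that they generate on $V_P$.

If a pattern $P'$ refines $P$, then $\Delta_{P'}$ is invariant under $L$ and under every $E_k$. This gives the observation used throughout the paper:

$$\Delta_{P'}/\Delta_P\ \text{ is an }\mathcal A_P\text{-invariant subspace of }V_P,\text{ with quotient }V_{P'}. \tag{3}$$

A maximal chain of invariant subspaces puts $\mathcal A_P$ in its finest block triangular form. We call the diagonal blocks the *irreducible blocks* of $P$. By the Jordan–Hölder theorem they are unique up to order and similarity. For symmetric $L$ they are the transverse blocks of the finest simultaneous block diagonalization [6].

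## III. Finding Cluster Synchronization Patterns

Since a network can have exponentially many patterns, we ask how much work is needed per pattern. The *delay* of a listing procedure is the longest time that it runs before producing the next pattern or halting.

The number of trial mergings in Ref. [2] is bounded only by a Bell number, as is the number of partitions tried by Kamei and Cock [13]. Neuberger, Sieben and Swift [12] split one cluster in two in every possible way and apply $\mathrm{cir}$. For a Laplacian this takes $2^{N-1}-1$ trials at the first step, even on a ring. Their later constraint solver [14] is much faster in practice but has no polynomial guarantee. Aguiar and Dias [15] and Moreira [16] describe patterns through eigenvectors and Jordan chains with equal components.

We combine that spectral idea with the search of Ref. [12]. The new step is to take the eigenvectors in the transverse space of the current pattern. This removes the Jordan chains and bounds the branching. The outcome is an analog, for patterns, of the Babai–Grigoryev–Mount theorem on symmetries of graphs with bounded eigenvalue multiplicity [17].

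Fix a pattern $P_0$ and a rational operator $B\in\mathcal A_{P_0}$ whose eigenspaces have dimension at most $m$, where $m\ge1$. For now one can take $B=L$. By (3), $B$ acts on $V_P$ for every pattern $P$ that refines $P_0$. Its eigenspaces there also have dimension at most $m$. Indeed, the kernel and cokernel of $B-\lambda$ have equal dimension, and the cokernel cannot grow on passing to a quotient.

If $i$ and $j$ lie in the same cluster of $P$, the equation $v_i=v_j$ is well defined on $V_P$. For each eigenspace $W\subset V_P$ of $B$, of dimension $d$, impose every choice of $d-1$ such equations. Whenever they cut out a line in $W$, keep one vector spanning it. We call these vectors the *candidates* of $P$.

There are at most $N\cdot N^{2(m-1)}$ candidates, and each choice takes polynomial time to examine. To do so we factor the characteristic polynomial over $\mathbb Q$ [18] and solve linear equations over $\mathbb Q(\lambda)$, one eigenvalue at a time.

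*Every pattern $P'$ that strictly refines $P$ contains a candidate of $P$.* To see this, note that $\Delta_{P'}/\Delta_P$ is nonzero and $B$-invariant. It therefore meets some eigenspace $W$ in a subspace $W'\neq0$. Inside $W$, this subspace is defined by the equations $v_i=v_j$ for pairs in the same cluster of $P'$.

Now add, one at a time, the equations for the other pairs in the same cluster of $P$. Each lowers the dimension by at most one, and together they leave only the zero vector of $V_P$. At some stage we therefore have a line in $W'$. That line is defined in $W$ by $d-1$ of the equations, which proves the claim.

The search keeps a queue that initially holds $P_0$. It removes a pattern $P$, reports it, and computes $\mathrm{cir}(P[v])$ for each candidate $v$. Results that have not been seen before enter the queue. The patterns already seen are stored in a prefix tree, so each lookup takes polynomial time.

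Every pattern $P'$ refining $P_0$ is reported. Among the reported patterns that $P'$ refines, take one, $P$, with the most clusters. If $P\ne P'$, then $P'$ contains a candidate $v$ of $P$, so it refines $\mathrm{cir}(P[v])$. That pattern is reported and has more clusters than $P$, a contradiction. Starting from $\mathrm{cir}$ of the one-cluster partition, we obtain the following.

**Result 1.** *If every eigenvalue of $L$ has geometric multiplicity at most $m$, all patterns can be listed with delay $N^{2m}\,\mathrm{poly}$.*

As an example, take the five-node Laplacian network of Ref. [2], a ring $1,2,3,4$ with a hub $5$. Its transverse eigenspaces at global synchronization are

$$\lambda=-3:\ (a,b,-a,-b,0),\qquad \lambda=-5:\ (a,b,a,b,-2a-2b). \tag{4}$$

The first has four candidates, which give $1|3|245$, $135|2|4$, $12|34|5$ and $14|23|5$. The second has three, which give $1234|5$, $135|24$ and $13|245$. Continuing from these gives $13|24|5$, $13|2|4|5$, $1|3|24|5$ and the partition into single nodes.

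Large multiplicities in real networks often come from local symmetries [19], and we can remove the simplest kind. Let $L$ be symmetric, and call two nodes *twins* if exchanging them leaves $L$ unchanged. Leaves attached to one hub with equal weights are an example. The twin classes form a pattern $T$. Let $\Gamma$ be the group of permutations within these classes, and let $m_T$ be the largest eigenvalue multiplicity of $L$ on $\Delta_T$. For complete graphs and stars, $m_T=1$. If $i,j$ are twins, $L$ commutes with their exchange, so $e_i-e_j$ is an eigenvector.

Suppose that the pattern $P'$ strictly refines the pattern $P$. Put $\Theta=\Delta_P\cap\Delta_T$ and $\Theta'=\Delta_{P'}\cap\Delta_T$. These are the spaces of two patterns of the quotient network, whose coupling matrix is $L$ restricted to $\Delta_T$. If $\Theta'\ne\Theta$, the construction above applies to that network. It gives at most $N^{2m_T-1}$ vectors in $\Delta_T\setminus\Delta_P$, one of which is contained in $P'$.

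Suppose instead that $\Theta'=\Theta$. Choose a cluster $S$ of $P'$ that is a proper subset of a cluster $\mathcal C$ of $P$. Then $\mathbf 1_S\notin\Delta_T$, since otherwise $\mathbf 1_S\in\Theta'=\Theta\subset\Delta_P$. So $S$ separates some twins, say $i\in S$ and $j\in S_1$, with $S_1$ another cluster of $P'$.

The orthogonal projector onto $\Delta_{P'}$ commutes with $L$. It sends $e_i-e_j$ to

$$\mathbf 1_S/|S|-\mathbf 1_{S_1}/|S_1|,$$

which is therefore an eigenvector with the same eigenvalue. For fixed $S$, any two vectors of this form have positive inner product. Hence all twin pairs separated by $S$ have the same eigenvalue $\lambda$. It follows that $(L-\lambda)\mathbf 1_S$ is orthogonal to $e_i-e_j$ for every twin pair, so it lies in $\Delta_T\cap\Delta_{P'}=\Theta$.

Let $u$ be obtained by averaging $\mathbf 1_S$ over each twin class, an operation that commutes with $L$. Let $\mathcal G\supset\mathcal C$ be the cluster of the pattern with space $\Theta$. Then

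$$u\in\Delta_T,\qquad u=0\text{ outside }\mathcal G,\qquad (L-\lambda)u\in\Theta. \tag{5}$$

The solutions of (5) map into an eigenspace of $L$ on $\Delta_T/\Theta$, with kernel spanned by $\mathbf 1_{\mathcal G}$. They therefore form a space of dimension at most $m_T+1$. Gaussian elimination finds at most $m_T+1$ twin classes whose values determine a solution. On each class, $u$ has at most $N+1$ possible values.

We run through all $\mathcal C$, all twin eigenvalues $\lambda$ and all these values. Whenever the resulting $u$ is the average of $\mathbf 1_{\tilde S}$ for a proper nonempty $\tilde S\subset\mathcal C$, we add one such $\mathbf 1_{\tilde S}$ to the candidates. This adds at most $N^2(N+1)^{m_T+1}$ vectors. For the correct $u$, the sets $S$ and $\tilde S$ have equally many nodes in each twin class. Some element of $\Gamma$ then maps $S$ to $\tilde S$ while preserving each cluster of $P$.

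In both cases, a $\Gamma$-image of $P'$ refines $P[v]$ for some candidate $v$. The $\Gamma$-orbit of a partition is determined by the multiset that records, for each cluster, its number of nodes in each twin class. We run the same search, storing these multisets. The completeness argument is unchanged once "$P'$" is replaced by "some $\Gamma$-image of $P'$."

**Result 2.** *For symmetric $L$, the patterns can be listed up to permutations of twins with delay $N^{2m_T}\,\mathrm{poly}$.*

Can the dependence on multiplicity be removed altogether? References [12,14] describe the listing problem as NP-complete. To rule out small delay we need hardness for networks with very few patterns, which we now prove.

An instance of positive one-in-three satisfiability is a nonempty list of triples of distinct variables $\xi_i\in\{0,1\}$, with every variable occurring in some triple. A solution gives each triple the sum 1. Deciding whether a solution exists is NP-complete [20]. Add three variables $\xi_t,\xi_f,\xi_g$, making $p$ in all, and consider

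$$\xi_f=\xi_g,\qquad \xi_i+\xi_j+\xi_l=\xi_t+\xi_f+\xi_g\quad\text{for each triple}. \tag{6}$$

A zero-one solution of (6) with $\xi_t=\xi_f$ is constant. The others come in complementary pairs, one pair for each solution of the instance.

On the set $X=\{1,\dots,p\}\times\{+,-\}$, define the following sign vectors, all with zero sum:

- The vector $u$ with $u(i,\pm)=\pm1$.
- For each $i$, the vector obtained from $u$ by reversing its entries at $(i,+)$ and $(i,-)$.
- For each equation in (6), the vector equal to $+1$ on both copies of the left-hand variables, to $-1$ on both copies of the right-hand variables, and to $u$ elsewhere.

Call them $u_1,\dots,u_q$, and note that $q\ge4$. The first two kinds distinguish all points of $X$. They also force any subset orthogonal to them to contain both copies of a variable or neither. The subsets orthogonal to all the $u_k$ are therefore exactly the doubled solutions of (6).

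The network has nodes $X$, pairs $A_k=\{a_k^+,a_k^-\}$ for $k=1,\dots,q$, and three more nodes $\alpha,\beta,\omega$. Its undirected links are as follows:

- The node $a_k^\pm$ is joined to the points of $X$ where $u_k=\pm1$, and to $a_{k+1}^\pm$ if $k<q$.
- The node $\beta$ is joined to $\alpha$, $a_1^+$ and $a_1^-$.
- The node $\omega$ is joined to every other node except $\alpha$.

Consider a Laplacian pattern with at least two clusters, and let $\mathcal C$ be the cluster of $\alpha$. If $\beta\in\mathcal C$, no link leaves $\mathcal C$, which contradicts connectedness. So $\beta$ lies in another cluster $\mathcal C'$. Each node of $\mathcal C$ then has exactly one neighbor outside $\mathcal C$, and that neighbor is in $\mathcal C'$. If $\omega\in\mathcal C$, then $\beta$ is the only node outside $\mathcal C$ and is joined to all other nodes, which is false. Thus $\omega\notin\mathcal C$.

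Suppose that $\mathcal C$ has nodes other than $\alpha$. Their only outside neighbor is $\omega$, so $\omega\in\mathcal C'$. Since $\beta$ has one neighbor in $\mathcal C$ and $\omega$ has $|\mathcal C|-1$, we get $|\mathcal C|=2$. The second node of $\mathcal C$ would then have degree one, but only $\alpha$ does. Hence $\{\alpha\}$ is a cluster, and so is $\{\beta\}$.

The number of neighbors in a union of clusters is constant on each cluster outside that union. Counting neighbors in $\{\beta\}$ separates $\{\omega\}\cup A_1$ from $X\cup A_2\cup\dots\cup A_q$. Counting neighbors in the latter set separates $\omega$ from $A_1$. Counting neighbors in $A_1$ separates $X\cup A_2$ from $A_3\cup\dots\cup A_q$. Nodes of $X$ have $q-2$ neighbors in this last set and nodes of $A_2$ have one, so they are separated too. Then $A_3,A_4,\dots$ are separated in turn. The pattern therefore refines

$$P_1=\{\alpha\}\,|\,\{\beta\}\,|\,\{\omega\}\,|\,X\,|\,A_1\,|\cdots|\,A_q .$$

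If one pair $A_k$ is split, the two paths split all pairs. The $u_k$ then split $X$ into single nodes.

If no pair is split, a refinement of $P_1$ is a pattern exactly when each of its clusters in $X$ is orthogonal to every $u_k$. Either $X$ is one cluster, or each of these clusters is a doubled nonconstant solution of (6). Such a solution contains exactly one of $t$ and $f$, so in the second case there are two complementary clusters.

The patterns are thus the one-cluster partition, $P_1$, the partition into single nodes, and one more for each solution of the instance. The number of nodes is linear in the size of the instance. The standard reduction from 3-SAT to one-in-three satisfiability is linear as well. The exponential time hypothesis, with the sparsification lemma, excludes algorithms for 3-SAT that are subexponential in the number of clauses [21]. Finally, four patterns form a certificate that can be checked in polynomial time. We have proved:

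**Result 3.** *It is NP-complete to decide whether a connected, undirected, unweighted Laplacian network has more than three patterns. Unless $\mathrm P=\mathrm{NP}$, the patterns cannot be listed in time polynomial in $N$ and their number. Under the exponential time hypothesis they cannot be listed with delay $2^{o(N)}$, and hence not with delay $2^{o(m)}\,\mathrm{poly}$.*

## IV. Stability Analysis

Unstable modes have been used before to predict which synchrony is lost. Siddique *et al.* [5] use the unstable blocks of one pattern to identify the pairs of nodes that separate at linear order. Bayani *et al.* [22] predict a sequence of clusters from equal components of Laplacian eigenvectors, within an approximation for the cluster trajectories. We now derive an exact procedure that determines the whole set of stable patterns.

By a *state* we mean an ergodic invariant probability measure $\mu$ of Eq. (1) with compact support. Fixed points, periodic orbits and chaotic attractors with their natural measures are examples. Let $\mu$ be supported in $\mathcal M_P$, and let $U$ be a quotient of two nested invariant subspaces of $V_P$. Equation (2) induces a propagator $\Phi_U(t)$ on $U\otimes\mathbb C^n$. By the subadditive ergodic theorem, its maximum Lyapunov exponent is

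$$\Lambda_\mu(U)=\lim_{t\to\infty}\frac1t\log\|\Phi_U(t)\|=\inf_{t>0}\frac1t\int\log\|\Phi_U(t)\|\,d\mu , \tag{7}$$

where the limit holds almost everywhere and any operator norm can be used. We set $\Lambda_\mu(0)=-\infty$.

For an invariant subspace $U'\subset U$ we have the standard formula (see, e.g., Ref. [23])

$$\Lambda_\mu(U)=\max\{\Lambda_\mu(U'),\Lambda_\mu(U/U')\}. \tag{8}$$

The inequality $\ge$ is immediate. For the converse, rescaling $U'$ makes the off-diagonal block of $\Phi_U(t)$ arbitrarily small at fixed $t$. Equation (7) then bounds $\Lambda_\mu(U)$ by $t^{-1}\int\log\max(\|\Phi_{U'}\|,\|\Phi_{U/U'}\|)\,d\mu$, and we let $t\to\infty$. Fatou's lemma justifies both limits, since the normalized integrands are bounded above. Thus $\Lambda_\mu(U)$ is the largest exponent of an irreducible block of $U$.

Fix any family $\mathcal K$ of states. We call a pattern $P$ *stable* if $\Lambda_\mu(V_P)<0$ for every $\mu\in\mathcal K$ supported in $\mathcal M_P$. Three choices are of particular interest:

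- If $\mathcal K$ holds all the states in a compact attracting set, we have the usual condition for a synchronization manifold to be free of bubbling [24].
- If $\mathcal K$ holds one state, the stable manifolds through that state describe the synchrony that survives its instabilities.
- If $\mathcal K$ is empty, every pattern counts as stable.

The criterion of Ref. [2] concerns one attractor that displays exactly the pattern $P$. With $\mathcal K$ empty, our procedure supplies all the patterns and equations needed to apply it.

A *block test* decides, for one irreducible block $U$ of $P$, whether $\Lambda_\mu(U)<0$ for all $\mu\in\mathcal K$ supported in $\mathcal M_P$. It generalizes one evaluation of a master stability function. The node dynamics enters only through these tests, which we count separately from the other work.

We first need to compute the blocks and label them by eigenvalues. The method of Ref. [7] guarantees the finest blocks when a random combination of the matrices has only one-dimensional eigenspaces, and we cannot assume this. We use instead a *splitting element*, a tool from computational algebra [25]. A deterministic construction is due to de Graaf and Ivanyos [26]. For completeness we derive the version needed here.

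Let $\Omega$ be the direct sum of the inequivalent irreducible blocks of $P$, one copy of each. By the Wedderburn theorem, $\mathcal A_P$ acts on $\Omega$ as the algebra of all block diagonal matrices. By Dickson's trace criterion, the kernel of this action is

$$J=\{Z\in\mathcal A_P:\ \operatorname{tr}ZY=0\text{ for all }Y\in\mathcal A_P\}.$$

We seek a rational $B\in\mathcal A_P$ whose eigenvalues on $\Omega$ are all simple.

Multiply generators until their span stops growing. This gives a basis $\{Y_a\}$ of $\mathcal A_P$ made of at most $N^2$ products, each of length less than $N^2$. Let $\nu(B)$ be the number of distinct eigenvalues of $B$, which is the same on $V_P$ and on $\Omega$. By a Vandermonde factorization, $\nu(B)$ is the rank of the Hankel matrix $(\operatorname{tr}B^{i+j})_{0\le i,j<N}$.

Suppose that $B$ has an eigenvalue of multiplicity $d\ge2$ on $\Omega$. Shift it to zero, and let $\Pi$ be its spectral projector on $\Omega$. Let $z_1,\dots,z_d$ be the eigenvalues of $B+\epsilon Y$ on $\Omega$ near zero, and put

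$$h(\epsilon)=d\sum z_i^2-\Big(\sum z_i\Big)^2 .$$

This vanishes if the $z_i$ coincide. First-order perturbation theory [27] gives two cases.

- If $B\Pi\ne0$, then $h'(0)=2d\operatorname{tr}(B\Pi Y)$ is nonzero for some $Y=2Y_a$, because the $Y_a$ span all block diagonal matrices.
- If $B\Pi=0$, then $h(\epsilon)=\epsilon^2Q(Y)+o(\epsilon^2)$, where $Q(Y)=d\operatorname{tr}(\Pi Y\Pi Y)-(\operatorname{tr}\Pi Y)^2$. This quadratic form equals $d-1$ at a block diagonal rank-one projector with $Y=\Pi Y\Pi$. It therefore cannot vanish at all the sums $Y_a+Y_b$, with $a=b$ allowed.

In either case some $Y=Y_a+Y_b$ gives $\nu(B+\epsilon Y)>\nu(B)$ for small $\epsilon\neq0$. A Hankel minor of size $\nu(B)+1$ is then a nonzero polynomial in $\epsilon$ of degree less than $N^2$. Hence $\nu$ also increases for some $\epsilon\in\{1,\dots,N^2\}$. Starting from $B=0$ and trying all these increments, we reach the required $B$ in at most $N$ steps, and so in polynomial time.

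Each eigenvalue $\lambda$ of this $B$ belongs to exactly one block $U_\lambda$, up to similarity. On that block $B-\lambda$ has a one-dimensional kernel, and on the others it is invertible. Therefore

$$U_\lambda\cong\mathcal A_P\big/\big(J+\mathcal A_P(B-\lambda)\big), \tag{9}$$

with $L$ and $E_k$ acting by left multiplication. Linear algebra over $\mathbb Q(\lambda)$ now gives the variational equation of the block in polynomial time.

We can now relate the stability of different patterns. *If $U_\lambda$ fails its test, every stable pattern $P'$ that refines $P$ contains every eigenvector $v\in V_P$ of $B$ with eigenvalue $\lambda$.*

To prove this, take $\mu\in\mathcal K$ supported in $\mathcal M_P$ with $\Lambda_\mu(U_\lambda)\ge0$. Since $\mathcal M_P\subset\mathcal M_{P'}$ and $P'$ is stable, $\Lambda_\mu(V_{P'})<0$. By (3), $V_{P'}$ is a quotient of $V_P$. Along $\mu$, the transverse equation of $P'$ is the one that Eq. (2) induces on this quotient, because both come from the same Jacobian. By (8), $U_\lambda$ cannot occur among the $\mathcal A_P$-irreducible blocks of $V_{P'}$. So $\lambda$ is not an eigenvalue of $B$ on $V_{P'}$. The image of $v$ in $V_{P'}$ must then be zero, which means that $P'$ contains $v$.

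Given any partition $R$, start from $P=\mathrm{cir}(R)$ and repeat the following steps.

1. Compute $B$ and the blocks $U_\lambda$ of $P$, and test each block.
2. If all blocks pass, stop and set $R^*=P$.
3. Otherwise take an eigenvector $v\in V_P$ of $B$ whose block failed, and replace $P$ by $\mathrm{cir}(P[v])$.

By the statement just proved, every stable pattern that refines $R$ refines $P$ at every stage. By (8), the final pattern is stable. The number $M$ of clusters increases in each round, and a round takes at most $N-M$ tests.

Now let $R$ be obtained by merging two stable patterns. Both refine $R^*$, so $R$ refines $R^*$ as well, and hence $R=R^*$. This completes the proof of our first main result.

**Result 4.** *For any $L$, $\mathbf F$, $\mathbf H$, $\sigma$ and $\mathcal K$, every partition $R$ has a coarsest stable refinement $R^*$. It can be computed in polynomial time with at most $N(N-1)/2$ block tests. The stable patterns are closed under merging and form a lattice. In particular, taking $R$ to be the one-cluster partition gives a stable pattern $P_*$ that every stable pattern refines.*

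No assumption on multiplicities is made here, so Result 4 holds even for the networks of Result 3.

To obtain the other stable patterns, run the search of Sec. III from $P_0=P_*$, using $(P[v])^*$ in place of $\mathrm{cir}(P[v])$. Only stable patterns enter the queue. The completeness proof used just one property of $\mathrm{cir}$: a pattern that refines $P[v]$ also refines $\mathrm{cir}(P[v])$. Result 4 gives the same property for stable patterns.

The candidates can be generated either with $B=L$ or with the splitting element of $P_*$. For the latter, the multiplicity of $\lambda$ is the number of times that $U_\lambda$ occurs among the blocks of $P_*$. If $\mathcal K$ is invariant under $\Gamma$, then so is the set of stable patterns, and the proof of Result 2 carries over too. This gives our second main result.

**Result 5.** *Let $m\ge1$ bound either the geometric multiplicities of $L$ on $V_{P_*}$ or the number of times that any irreducible block of $P_*$ occurs. Then the stable patterns, and only those, can be listed together with their irreducible variational equations. The delay is $N^{2m}\,\mathrm{poly}$, with at most $N^{2m+1}$ block tests between outputs. If $L$ is symmetric and $\mathcal K$ is invariant under permutations of twins, they can be listed up to these permutations with delay and number of tests $N^{2m_T}\,\mathrm{poly}$.*

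We return to the five-node network, with any dynamics and any family $\mathcal K$ that respects its symmetries. At global synchronization the blocks are the eigenvalues in Eq. (4), and we can take $B=L$. If both pass, $P_*$ has one cluster. If the block $-3$ fails, its eigenvectors distinguish all five nodes, so only the partition into single nodes is stable.

If only the block $-5$ fails, its eigenvectors force the splitting $13|24|5$. The two blocks of this pattern are exchanged by a quarter turn of the ring, so they pass or fail together. If they fail, both pairs are forced apart. Thus only three of the twelve patterns can be the coarsest stable one, and three tests decide which.

Restricting attention to stable patterns does not avoid the obstacle in Result 3. In the network constructed there, $\omega$ is joined to every node except $\alpha$, and

$$(v_\alpha-v_\omega)^2\le2(v_\alpha-v_\beta)^2+2(v_\beta-v_\omega)^2 .$$

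Every real vector with zero sum therefore satisfies

$$\|v\|^2\le\sum_i(v_i-v_\omega)^2\le3\sum_{\text{links }ij}(v_i-v_j)^2=-3\,v^TLv .$$

Consider the flow (1) with $\mathbf H(\mathbf x)=\mathbf x$, any $\mathbf F$ with $\|D\mathbf F\|\le\kappa$, and $\sigma>3\kappa$. Since $L$ is symmetric, transverse perturbations can be taken orthogonal to $\Delta_P$, and so they have zero sum. Equation (2) gives

$$\frac{d}{dt}\|\boldsymbol\eta\|^2\le2\left(\kappa-\frac\sigma3\right)\|\boldsymbol\eta\|^2 ,$$

so every pattern is stable. The lower bounds of Result 3 therefore apply to the stable patterns of one fixed dynamics, even though the outcome of every block test is known in advance.

## V. Conclusion

We have shown that the CS patterns of a network and their stability can be determined by a single procedure. Unstable blocks force particular splittings, and this yields the coarsest stable pattern of any network with polynomial work. Transverse eigenvectors limit the remaining splittings, and this yields all stable patterns with polynomial work per pattern when the multiplicities are bounded. No symmetry computation is needed, and directed and nondiagonalizable couplings are included.

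Our bounds count block tests but do not bound the effort of finding the states or evaluating their exponents, which depends on the node dynamics. The search also stores the patterns that it has found. Finally, the upper bound $N^{O(m)}$ and the conditional lower bound $2^{\Omega(m)}$ leave open whether a delay of the form $f(m)\,\mathrm{poly}$ is possible.
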